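\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}[2]{\langle #1,\,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Fermionic formulas for logarithmic minimal models]
{Fermionic formulas for logarithmic minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D15; Secondary: 05A30, 11P84, 17B69}
\keywords{Fermionic formulas, triplet algebras, Burge transform, Bailey lemma}


\begin{abstract}
We prove fermionic formulas for the characters of all $2pp'$ non-minimal simple modules of the triplet algebra $\mathcal{W}_{p,p'}$, for every pair of coprime integers $p>p'\geq 1$. The case $p'=1$ is the Flohr--Grabow--Koehn conjecture for these characters, proved by Warnaar. Our formulas hold separately for each singlet character and are limits of doubly bounded polynomial identities. We work out several cases explicitly, including the twelve characters of $\mathcal{W}_{3,2}$.
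\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of the triplet algebras}
Let $p>p'\geq 1$ be coprime integers. The \emph{triplet algebra} $\mathcal{W}_{p,p'}$ is the chiral algebra of the logarithmic minimal model of central charge $1-6(p-p')^2/pp'$. Its simple modules are the $\frac12(p-1)(p'-1)$ modules of the Virasoro minimal model, together with $2pp'$ modules $\mathcal{X}^{\pm}_{r,s}$, where $1\leq r\leq p$ and $1\leq s\leq p'$ \cite{AM,FGST,TW}. The characters of the latter were computed by Feigin, Gainutdinov, Semikhatov and Tipunin \cite{FGST} (see also \cite[Section 5]{HS}). After removing the factor $q^{(ps-p'r)^2/4pp'-1/24}$, they are
\begin{equation}\label{plus}
\chi^{+}_{r,s}(q)=\frac{1}{(q)_\infty}\sum_{j\in\Z} j^2\left(q^{(pj+r)(p'j+s)}-q^{j(pp'j+ps-p'r)}\right)
\end{equation}
and
\begin{equation}\label{minus}
\chi^{-}_{r,s}(q)=\frac{1}{(q)_\infty}\sum_{j\in\frac12+\Z}\left(j^2-\tfrac14\right)\left(q^{(pj+r)(p'j+s)}-q^{j(pp'j+ps-p'r)}\right).
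\end{equation}
Throughout, $0<q<1$ and $(x)_n=\prod_{0\leq i<n}(1-xq^i)$, where $n$ may be infinite.

These characters have a natural refinement. For $k\in\frac12\Z$, put $w_k(j)=\max(|j|-|k|,0)$ and
\begin{equation}\label{singlet}
\chi^{(k)}_{r,s}(q):=\frac{1}{(q)_\infty}\sum_{j\in k+\Z} w_k(j)\left(q^{(pj+r)(p'j+s)}-q^{j(pp'j+ps-p'r)}\right).
\end{equation}
The sum of $w_k(j)$ over $k\in j+\Z$ is $j^2$ if $j\in\Z$ and $j^2-\frac14$ if $j\in\frac12+\Z$, so that
\begin{equation}\label{decomp}
\chi^{+}_{r,s}(q)=\sum_{k\in\Z}\chi^{(k)}_{r,s}(q)\qquad\text{and}\qquad
\chi^{-}_{r,s}(q)=\sum_{k\in\frac12+\Z}\chi^{(k)}_{r,s}(q).
\end{equation}
This corresponds to the decomposition of $\mathcal{X}^{\pm}_{r,s}$ into modules for the \emph{singlet} subalgebra \cite{RW}. Singlet characters also occur in topology. They appear in the $\widehat{Z}$-invariants of Seifert manifolds with four exceptional fibers \cite{CCFFGHP}. Moreover, Hikami and Sugimoto \cite{HS} showed that $(q)_\infty\chi^{(0)}_{1,1}(q)$ is the tail of the colored Jones polynomial of the torus link $T(2p,2p')$, once a term proportional to the color has been subtracted.

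A \emph{fermionic formula} expresses a $q$-series as a finite sum of multisums without signs, in which each term is a power of $q$ with quadratic exponent times a product of Gaussian polynomials and factors $1/(q)_n$. The prototypes are the sum sides of the Rogers--Ramanujan identities. For the Virasoro minimal models, a long series of works, including \cite{BM,BMS,FLW}, led to Welsh's fermionic formulas for all characters \cite{We}. For the triplet algebras with $p'=1$, Flohr, Grabow and Koehn \cite{FGK} conjectured, and Warnaar \cite{Wa2} proved, identities equivalent to
\begin{equation}\label{FGK}
\chi^{\pm}_{r,1}(q)=\sum_{n_1\geq\cdots\geq n_{p-1}\geq|k|}
\frac{q^{n_1^2+\cdots+n_{p-1}^2+k^2+n_r+\cdots+n_{p-1}}}
{(q)_{n_1-n_2}\cdots(q)_{n_{p-2}-n_{p-1}}(q)_{n_{p-1}-k}(q)_{n_{p-1}+k}}.
\end{equation}
Here $k$ and the $n_t$ run over $\Z$ for $\chi^+$ and over $\frac12+\Z$ for $\chi^-$. A second family of formulas for $p'=1$ is due to Feigin, Feigin and Tipunin \cite{FFT}.

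Less is known when $p'>1$. If $r=p$ or $s=p'$, then \eqref{plus} and \eqref{minus} are also characters of $\mathcal{W}_{pp',1}$, and so \eqref{FGK} applies. The other $2(p-1)(p'-1)$ characters involve second derivatives of theta functions, which do not occur for $p'=1$. Rasmussen \cite[Section 3.2]{Ra} observed that certain reducible modules have fermionic characters and left open the problem of finding such expressions for the others. As far as we know, this problem has not been solved.

\subsection{Fermionic formulas}
The main purpose of this paper is to give a fermionic formula for every series \eqref{singlet}, and hence for every character \eqref{plus} and \eqref{minus}. Together with \cite{We}, this covers all $\mathcal{W}_{p,p'}$-modules of finite length.

We write Gaussian polynomials in the symmetric form
\begin{equation*}
\ga{m}{n}=\qbin{m+n}{m}:=\frac{(q)_{m+n}}{(q)_m(q)_n}\qquad\text{if $m,n\in\Z_{\geq0}\cup\{\infty\}$},
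\end{equation*}
and set $\ga{m}{n}=0$ otherwise. In particular, $\ga{\infty}{n}=1/(q)_n$ for $n\in\Z_{\geq0}\cup\{\infty\}$. For $a,b\in\frac12\Z$ and $L,M\in\frac12\Z\cup\{\infty\}$, let
\begin{equation*}
B(L,M;a,b):=\ga{L+a}{M-b}\,\ga{L-a}{M+b}.
\end{equation*}

The quadratic form in our formulas comes from the subtractive Euclidean algorithm. Let $\bp=(P_0,Q_0)=(p,p')$, $e_0=(1,0)$ and $f_0=(0,1)$. We say that step $t\geq1$ has \emph{type I} if $P_{t-1}>Q_{t-1}$ and \emph{type II} if $P_{t-1}<Q_{t-1}$, and we set
\begin{equation*}
(P_t,Q_t,e_t,f_t)=
\begin{cases}
(P_{t-1}-Q_{t-1},\ Q_{t-1},\ e_{t-1},\ e_{t-1}+f_{t-1}), &\text{in type I},\\
(P_{t-1},\ Q_{t-1}-P_{t-1},\ e_{t-1}+f_{t-1},\ f_{t-1}), &\text{in type II}.
\end{cases}
\end{equation*}
The algorithm stops after $N\geq1$ steps, at $(P_N,Q_N)=(1,1)$. For every $t$ we have $\bp=P_te_t+Q_tf_t$ and $\det(e_t,f_t)=1$.

The labels $r$ and $s$ enter through lattice walks. For $u\in\Z^2$, put $\delta(u)=\det(\bp,u)$. A \emph{walk} is a sequence $\gamma=(\gamma_0,\dots,\gamma_N)$ in $\Z^2$ with $\gamma_N=\bp$ such that, for $1\leq t\leq N$,
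\begin{equation}\label{walk}
\gamma_t-\gamma_{t-1}=
\begin{cases}
0, &\text{if $|\delta(\gamma_{t-1})|<\max(P_t,Q_t)$},\\
\tau e_t\ \text{ or }\ {-\tau f_t}, &\text{otherwise},
\end{cases}
\end{equation}
where $\tau$ is the sign of $\delta(\gamma_{t-1})$. For example, when $\bp=(5,2)$ there are two walks from $(4,2)$. One moves to $\bp$ at step $2$, and the other moves to $(2,1)$ at step $2$ and to $\bp$ at step $3$. With $\one(\cdot)$ denoting an indicator, we define
\begin{equation*}
x_t(\gamma)=\one(\gamma_t-\gamma_{t-1}=\pm e_t),\quad
y_t(\gamma)=\one(\gamma_t-\gamma_{t-1}=\pm f_t),\quad
A(\gamma)=\sum_{t=1}^N\det(\gamma_{t-1},\gamma_t).
\end{equation*}

Now let $r'$ be either $\lfloor rp'/p\rfloor$ or $\lceil rp'/p\rceil$, and let $s'$ be either $\lfloor sp/p'\rfloor$ or $\lceil sp/p'\rceil$. Given a walk $\alpha$ from $\alpha_0=(r,r')$ and a walk $\beta$ from $\beta_0=(s',s)$, put
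\begin{equation*}
\lambda_t=\frac{x_t(\alpha)+x_t(\beta)}{2},\qquad
\mu_t=\frac{y_t(\alpha)+y_t(\beta)}{2},\qquad
c=\frac{A(\beta)-A(\alpha)+2rs-rr'-ss'}{4}.
\end{equation*}
Given also $L_0$, $M_0$ and $n_1,\dots,n_N\in\frac12\Z$, define recursively
\begin{equation}\label{LMT}
(L_t,M_t,T_t)=
\begin{cases}
\bigl(L_{t-1}-n_t-\lambda_t,\ \ n_t-\mu_t,\ \ \ga{2L_{t-1}}{M_{t-1}-n_t}\bigr), &\text{in type I},\\
\bigl(n_t-\lambda_t,\ \ M_{t-1}-n_t-\mu_t,\ \ \ga{2M_{t-1}}{L_{t-1}-n_t}\bigr), &\text{in type II},
\end{cases}
\end{equation}
and
\begin{equation}\label{linear}
\ell_t=x_t(\alpha)M_t+y_t(\beta)L_t+\hf x_t(\alpha)y_t(\beta).
\end{equation}
We shall see that $y_t(\beta)=0$ whenever $L_t=\infty$, and their product is then read as $0$. Our main result is the following.

\begin{theorem}\label{main1}
Let $p>p'\geq1$ be coprime, $1\leq r\leq p$, $1\leq s\leq p'$ and $k\in\frac12\Z$. With $L_0=M_0=\infty$, we have
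\begin{equation}\label{maineq}
\chi^{(k)}_{r,s}(q)=\sum_{\alpha,\beta}q^{c}\sum_{n_1,\dots,n_N\in\frac12\Z}
q^{k^2+\sum_{t=1}^N(n_t^2+\ell_t)}\,T_2\cdots T_N\,B(L_N,M_N;k,k),
\end{equation}
where $\alpha$ and $\beta$ run over the finitely many walks from $(r,r')$ and $(s',s)$, respectively. Summing over $k\in\Z$ gives $\chi^+_{r,s}(q)$, and summing over $k\in\frac12+\Z$ gives $\chi^-_{r,s}(q)$.
\end{theorem}

Only non-negative $n_t$ contribute to \eqref{maineq}. When $p'=1$ and $r'=1$ there is one pair of walks, and we recover \eqref{FGK}. Theorem \ref{main1} is the case $L_0=M_0=\infty$ of the next result, which is a polynomial identity when $L_0$ and $M_0$ are finite.

\begin{theorem}\label{main2}
With the same notation, for all $L_0,M_0\in\frac12\Z\cup\{\infty\}$ we have
\begin{align}
&\sum_{j\in k+\Z}w_k(j)\Bigl(q^{(pj+r)(p'j+s)}B\bigl(L_0,M_0;pj+\tfrac{s'+r}{2},p'j+\tfrac{s+r'}{2}\bigr)\nonumber\\
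&\hskip1.2in -q^{j(pp'j+ps-p'r)}B\bigl(L_0,M_0;pj+\tfrac{s'-r}{2},p'j+\tfrac{s-r'}{2}\bigr)\Bigr)\nonumber\\
&\qquad=\sum_{\alpha,\beta}q^{c}\sum_{n_1,\dots,n_N\in\frac12\Z}
q^{k^2+\sum_{t=1}^N(n_t^2+\ell_t)}\,T_1\cdots T_N\,B(L_N,M_N;k,k).\label{polyeq}
\end{align}
\end{theorem}

The proof uses the Burge transform \cite{Bu}, a doubly bounded form of the Bailey lemma. The idea of iterating it along the Euclidean algorithm is due to Foda, Lee and Welsh \cite{FLW} and was developed by Warnaar \cite{Wa1}. Quadratic forms of this kind are familiar from the XXZ chain \cite{BM,KL}, and our walks play a role similar to that of the Takahashi trees in \cite{We}. The additional difficulty here is the weight $w_k(j)$, which is not invariant under shifts of $j$. We therefore use only identities which hold for each $j$ separately, inserting a $q$-Pascal relation whenever the next Burge transform might fail. In this way the weight is carried unchanged to $(P_N,Q_N)=(1,1)$. There the alternating sum either vanishes or reduces to the second difference of $w_k$, which is non-negative and supported at $\pm k$.

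\subsection{Special cases}
As for the minimal models, more than one multisum may occur in \eqref{maineq}. In the following situation there is only one.

\begin{corollary}\label{cor1}
Let $\mathcal{E}=\{\bp\}\cup\{e_t,f_t:1\leq t\leq N\}$. Suppose that $r$ is the first coordinate of a vector in $\mathcal{E}$ and that $s$ is the second coordinate of a vector in $\mathcal{E}$. Then $r'$ and $s'$ can be chosen so that there is exactly one pair of walks. In particular,
\begin{equation}\label{vacuum}
\chi^{(k)}_{1,1}(q)=q^{-N/4}\sum_{n_1,\dots,n_N\in\frac12\Z}q^{n_1^2+\cdots+n_N^2+k^2}\,T_2\cdots T_N\,B(L_N,M_N;k,k),
\end{equation}
where in \eqref{LMT} we take $L_0=M_0=\infty$, $\lambda_t=\frac12\one(p'>P_t\geq Q_t)$ and $\mu_t=\frac12\one(P_t\leq Q_t)$.
\end{corollary}

The case $k=0$ of \eqref{vacuum} gives a multisum for the Hikami--Sugimoto tail of every link $T(2p,2p')$. The quadratic form in \eqref{FGK} is given by the inverse of the Cartan matrix of $D_p$ \cite{FGK}. For $p'=p-1$ we find the Cartan matrix itself.

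\begin{corollary}\label{cor2}
Let $p\geq3$ and $p'=p-1$. Then
\begin{equation*}
\chi^{(k)}_{1,1}(q)=\sum
\frac{q^{\frac12\sum_{t=1}^{p-2}m_t(m_t-m_{t+1})+\binom{m_++1}{2}+\binom{m_-+1}{2}}}{(q)_{m_1}}
\qbin{\frac{m_{p-2}}{2}-1}{m_+}\qbin{\frac{m_{p-2}}{2}-1}{m_-}
\prod_{t=2}^{p-2}\qbin{\frac{m_{t-1}+m_{t+1}}{2}}{m_t},
\end{equation*}
where the sum is over integers $m_1,\dots,m_{p-2},m_+,m_-\geq0$ with $m_+-m_-=2k$, and $m_{p-1}:=m_++m_-$.
\end{corollary}

For $p'=2$ the innermost sums can be evaluated. Let $\chi_{r,s}(z;q):=\sum_{k\in\frac12\Z}z^{2k}\chi^{(k)}_{r,s}(q)$, so that $2\chi^{\pm}_{r,s}(q)=\chi_{r,s}(1;q)\pm\chi_{r,s}(-1;q)$, and abbreviate
\begin{equation*}
U_n=(-zq)_n(-q/z)_n\qquad\text{and}\qquad V_n=(-zq^{1/2})_n(-q^{1/2}/z)_n.
\end{equation*}

\begin{corollary}\label{cor3}
If $(p,p')=(2h+1,2)$ and $1\leq r\leq h+1$, then
\begin{equation}\label{AG}
\chi_{r,1}(z;q)=\sum_{n_1\geq\cdots\geq n_h\geq1}
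\frac{q^{n_1^2+\cdots+n_h^2+n_r+\cdots+n_h}\,U_{n_h-1}}{(q)_{n_1-n_2}\cdots(q)_{n_{h-1}-n_h}(q)_{2n_h}},
\end{equation}
the sum being over integers. If $(p,p')=(3,2)$, then
\begin{align*}
\chi_{1,1}(z;q)&=\sum_{n\geq0}\frac{q^{(n+1)(n+2)}U_n}{(q)_{2n+2}}, &
\chi_{1,2}(z;q)&=\sum_{n\geq0}\frac{q^{n^2+2n}V_n}{(q)_{2n+1}},\\
\chi_{2,1}(z;q)&=\sum_{n\geq0}\frac{q^{(n+1)^2}U_n}{(q)_{2n+2}}, &
\chi_{2,2}(z;q)&=\sum_{n\geq0}\frac{q^{n^2+n}V_n}{(q)_{2n+1}},\\
\chi_{3,1}(z;q)&=\sum_{n\geq0}\frac{q^{n^2+n}U_n}{(q)_{2n+1}}, &
\chi_{3,2}(z;q)&=\sum_{n\geq0}\frac{q^{n^2}V_n}{(q)_{2n}}.
\end{align*}
\end{corollary}

In the last of these the left side is a theta function divided by $(q)_\infty$, and we recover an identity from Ramanujan's lost notebook \cite[Chapter 5]{AB}.

Section 2 contains the two identities for $B(L,M;a,b)$ that we need. Theorems \ref{main1} and \ref{main2} are proved in Section 3, and Corollaries \ref{cor1}--\ref{cor3} in Section 4.

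\section{The Burge transform and the $q$-Pascal relations}

We will use the symmetries
\begin{equation}\label{sym}
B(L,M;a,b)=B(L,M;-a,-b)=B(M,L;b,a).
\end{equation}
The first lemma is the Burge transform \cite{Bu}. It can fail without a restriction on $a$ and $b$ (see \cite{SW}), so we include the short proof of the case we need.

\begin{lemma}\label{burge}
Let $a,b\in\frac12\Z$ and $L,M\in\frac12\Z\cup\{\infty\}$. If $(a-b)b\geq0$, then
\begin{equation}\label{burge1}
q^{b^2}B(L,M;a,b)=\sum_{n\in\frac12\Z}q^{n^2}\ga{2L}{M-n}B(L-n,n;a-b,b).
\end{equation}
If $a(b-a)\geq0$, then
\begin{equation}\label{burge2}
q^{a^2}B(L,M;a,b)=\sum_{n\in\frac12\Z}q^{n^2}\ga{2M}{L-n}B(n,M-n;a,b-a).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym} it is enough to prove \eqref{burge1} for $a\geq b\geq0$. First let $L$ and $M$ be finite. Put $g=L-a$, $h=M-b$, $i=g+2(a-b)$, $d=2b$ and $n=b+m$. After division by $q^{b^2}$, equation \eqref{burge1} reads
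\begin{equation*}
\ga{i+d}{h}\ga{g}{h+d}=\sum_{m}q^{m(m+d)}\ga{g+i+d}{h-m}\ga{i-m}{m}\ga{g-m}{m+d}.
\end{equation*}
Both sides vanish unless $g,h\in\Z_{\geq0}$. In that case $i,d\in\Z_{\geq0}$ as well, and the identity is the polynomial form of the $q$-Pfaff--Saalsch\"utz summation \cite[(3.3.11)]{An}.

For the remaining cases, let $L\to\infty$ through $a+\Z$, or $M\to\infty$ through $b+\Z$, or both. Only $n\in b+\Z$ contribute, either before or after the limit. Every Gaussian polynomial is at most $1/(q)_\infty$, so the limit may be taken term by term.
\end{proof}

\begin{lemma}\label{pascal}
Let $a,b,L,M\in\frac12\Z$ and $\sigma=\pm1$, and suppose that $\sigma a<0$ or $\sigma b>0$. Then
\begin{align}
B(L,M;a,b)&=q^{M+\sigma b}B(L-\hf,M;a+\tfrac{\sigma}{2},b)+B(L,M-\hf;a,b-\tfrac{\sigma}{2}),\label{pascal1}\\
B(L,M;a,b)&=B(L-\hf,M;a+\tfrac{\sigma}{2},b)+q^{L-\sigma a}B(L,M-\hf;a,b-\tfrac{\sigma}{2}).\label{pascal2}
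\end{align}
Equation \eqref{pascal1} also holds for $L=\infty$.
\end{lemma}

\begin{proof}
Put $l=L-\sigma a$ and $m=M+\sigma b$. All the terms have the common factor $\ga{L+\sigma a}{M-\sigma b}$. Without this factor, the two assertions are the $q$-Pascal relations
\begin{equation*}
\ga{l}{m}=q^m\ga{l-1}{m}+\ga{l}{m-1}=\ga{l-1}{m}+q^l\ga{l}{m-1}.
\end{equation*}
These hold unless $l=m=0$, and the first also holds for $l=\infty$. If $l=m=0$, then the common factor is $\ga{2\sigma a}{-2\sigma b}$, which is $0$ by hypothesis.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Fix $k\in\frac12\Z$. We place the left side of \eqref{polyeq} in a family which is closed under the operations of Section 2. For coprime positive integers $P$ and $Q$, let $R_{P,Q}$ be the set of lattice points in $[0,P]\times[0,Q]$, and write $\delta_{P,Q}(u)=Pu_2-Qu_1$ for $u=(u_1,u_2)$. For $u,v\in R_{P,Q}$, define
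\begin{equation}\label{Xdef}
X_{P,Q}(u,v;L,M):=\sum_{j\in k+\Z}\ \sum_{\epsilon=\pm1}\epsilon\,w_k(j)\,q^{E}B(L,M;a,b),
\end{equation}
where
\begin{equation}\label{ab}
a=Pj+\frac{v_1+\epsilon u_1}{2},\qquad b=Qj+\frac{v_2+\epsilon u_2}{2}
\end{equation}
and
\begin{equation}\label{E}
E=PQj^2+(Pv_2+\epsilon Qu_1)j+\frac{\epsilon u_1v_2}{2}+\frac{u_1u_2+v_1v_2}{4}.
\end{equation}
The sum converges absolutely, and it is finite unless $L=M=\infty$. The left side of \eqref{polyeq} equals
\begin{equation}\label{start}
q^{(2rs-rr'-ss')/4}X_{p,p'}(\alpha_0,\beta_0;L_0,M_0).
\end{equation}

The next lemma will supply the hypotheses of Lemmas \ref{burge} and \ref{pascal}.

\begin{lemma}\label{signs}
Let $u,v\in R_{P,Q}$ and $j\in k+\Z$ with $w_k(j)\neq0$. If $j>0$, then $a,b>0$. If $j<0$, then $a,b\leq0$. Moreover, $a=0$ only if $\epsilon=1$ and $u_1=v_1=P$, and $b=0$ only if $\epsilon=1$ and $u_2=v_2=Q$.
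\end{lemma}

\begin{proof}
Since $|j|-|k|$ is a positive integer, we have $|j|\geq1$. On the other hand $|v_1+\epsilon u_1|\leq2P$, with equality only if $\epsilon=1$ and $u_1=v_1=P$. This gives the statements about $a$, and those about $b$ follow in the same way.
\end{proof}

We first show how to move $u$ and $v$ within the rectangle. If $u\in R_{P,Q}$ and $\delta_{P,Q}(u)$ has sign $\tau\neq0$, we write
\begin{equation*}
u'=(u_1+\tau,u_2)\qquad\text{and}\qquad u''=(u_1,u_2-\tau).
\end{equation*}
Note that
\begin{equation}\label{inside}
\tau=1\ \Longrightarrow\ u_1<P,\ u_2>0,\qquad\qquad
\tau=-1\ \Longrightarrow\ u_1>0,\ u_2<Q.
\end{equation}
In particular, $u'$ and $u''$ belong to $R_{P,Q}$.

\begin{lemma}\label{move}
Let $u,v\in R_{P,Q}$ and let $M$ be finite. If $\delta_{P,Q}(u)\neq0$, then
\begin{equation}\label{moveu}
\begin{aligned}
X_{P,Q}(u,v;L,M)&=q^{M-\det(u,u')/4}X_{P,Q}(u',v;L-\hf,M)\\
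&\quad+q^{-\det(u,u'')/4}X_{P,Q}(u'',v;L,M-\hf).
\end{aligned}
\end{equation}
If $\delta_{P,Q}(v)\neq0$ and $L$ is finite, then
\begin{equation}\label{movev}
\begin{aligned}
X_{P,Q}(u,v;L,M)&=q^{\det(v,v')/4}X_{P,Q}(u,v';L-\hf,M)\\
&\quad+q^{L+\det(v,v'')/4}X_{P,Q}(u,v'';L,M-\hf).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the sign of $\delta_{P,Q}$ at the point being moved. To each term of \eqref{Xdef} with $w_k(j)\neq0$ we apply \eqref{pascal1} with $\sigma=\epsilon\tau$ if this point is $u$, and \eqref{pascal2} with $\sigma=\tau$ if it is $v$.

To see that this is allowed, suppose that $\sigma a\geq0\geq\sigma b$. By Lemma \ref{signs} we must have $a,b\leq0$. If $\sigma=1$, then $a=0$, so $\epsilon=1$, $\tau=1$ and $u_1=v_1=P$. If $\sigma=-1$, then $b=0$, so $\epsilon=1$, $\tau=-1$ and $u_2=v_2=Q$. Both conclusions contradict \eqref{inside}.

By \eqref{ab}, the pairs $(a+\frac{\sigma}{2},b)$ and $(a,b-\frac{\sigma}{2})$ are those attached to the two new points. It remains to compare exponents. Writing $E(u,v)$ for \eqref{E}, we have
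\begin{align*}
E(u,v)+\epsilon\tau b&=E(u',v)+\tfrac14\tau u_2, & E(u,v)&=E(u'',v)+\tfrac14\tau u_1
\end{align*}
when $u$ is moved, and
\begin{align*}
E(u,v)&=E(u,v')-\tfrac14\tau v_2, & E(u,v)-\tau a&=E(u,v'')-\tfrac14\tau v_1
\end{align*}
when $v$ is moved. Since $\det(u,u')=-\tau u_2$ and $\det(u,u'')=-\tau u_1$, and likewise for $v$, the result follows.
\end{proof}

Next we perform one step of the Euclidean algorithm. Put $\bar u=(u_1-u_2,u_2)$ if $P>Q$, and $\bar u=(u_1,u_2-u_1)$ if $P<Q$.

\begin{lemma}\label{euclid}
Suppose that $u,v\in R_{P,Q}$ and that $|\delta_{P,Q}(u)|$ and $|\delta_{P,Q}(v)|$ are less than $\max(P,Q)$. If $P>Q$, then $\bar u,\bar v\in R_{P-Q,Q}$ and
\begin{equation}\label{euclid1}
X_{P,Q}(u,v;L,M)=\sum_{n\in\frac12\Z}q^{n^2}\ga{2L}{M-n}X_{P-Q,Q}(\bar u,\bar v;L-n,n).
\end{equation}
If $P<Q$, then $\bar u,\bar v\in R_{P,Q-P}$ and
\begin{equation}\label{euclid2}
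X_{P,Q}(u,v;L,M)=\sum_{n\in\frac12\Z}q^{n^2}\ga{2M}{L-n}X_{P,Q-P}(\bar u,\bar v;n,M-n).
\end{equation}
\end{lemma}

\begin{proof}
Let $P>Q$ and write $\delta_{P,Q}(u)=(P-Q)u_2-Q(u_1-u_2)$. If $u_1-u_2\leq-1$, then $u_2\geq1$ and so $\delta_{P,Q}(u)\geq P$. If $u_1-u_2\geq P-Q+1$, then $u_2\leq Q-1$ and so $\delta_{P,Q}(u)\leq-P$. Hence $\bar u\in R_{P-Q,Q}$, and the same holds for $\bar v$.

Replacing $(P,Q,u,v)$ by $(P-Q,Q,\bar u,\bar v)$ changes $(a,b)$ to $(a-b,b)$ and decreases $E$ by
\begin{equation*}
Q^2j^2+Q(v_2+\epsilon u_2)j+\frac{\epsilon u_2v_2}{2}+\frac{u_2^2+v_2^2}{4}=b^2.
\end{equation*}
Lemma \ref{signs}, applied in $R_{P-Q,Q}$, shows that $(a-b)b\geq0$ whenever $w_k(j)\neq0$. We may therefore apply \eqref{burge1} to each term of \eqref{Xdef}. The terms of \eqref{burge1} are non-negative, so the resulting multiple sum converges absolutely, and we obtain \eqref{euclid1}.

If $P<Q$, the same argument with the coordinates exchanged gives $\bar u,\bar v\in R_{P,Q-P}$. This time $(a,b)$ changes to $(a,b-a)$ and $E$ decreases by
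\begin{equation*}
P^2j^2+P(v_1+\epsilon u_1)j+\frac{\epsilon u_1v_1}{2}+\frac{u_1^2+v_1^2}{4}=a^2.
\end{equation*}
Now Lemma \ref{signs} and \eqref{burge2} give \eqref{euclid2}.
\end{proof}

At the end of the algorithm the signs disappear.

\begin{lemma}\label{seed}
Let $u,v\in\{(0,0),(1,1)\}$ and let $M$ be finite. Then
\begin{equation*}
X_{1,1}(u,v;L,M)=
\begin{cases}
q^{k^2}B(L,M;k,k), &\text{if $u=v=(1,1)$},\\
0, &\text{otherwise}.
\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Here $a=b$ and $E=a^2$. The function $G(a):=q^{a^2}B(L,M;a,a)$ is even and has finite support, and
\begin{equation*}
X_{1,1}(u,v;L,M)=\sum_{j\in k+\Z}w_k(j)\Bigl(G\bigl(j+\tfrac{v_1+u_1}{2}\bigr)-G\bigl(j+\tfrac{v_1-u_1}{2}\bigr)\Bigr).
\end{equation*}
If $u_1=0$, then each term vanishes. If $u_1=1$ and $v_1=0$, then the summand is an odd function of $j$, and the sum is again $0$. If $u_1=v_1=1$, we shift $j$ in the first part of the sum and average over $j\mapsto-j$ to get
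\begin{equation*}
\sum_{j\in k+\Z}\bigl(w_k(j-1)-w_k(j)\bigr)G(j)
=\frac12\sum_{j\in k+\Z}\bigl(w_k(j-1)-2w_k(j)+w_k(j+1)\bigr)G(j).
\end{equation*}
The second difference on the right is $\one(j=k)+\one(j=-k)$, so the sum is $G(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Call $(\gamma_0,\dots,\gamma_t)$ a \emph{partial walk} if it satisfies \eqref{walk} at steps $1,\dots,t$, with no condition on its endpoint. At stage $t$ we identify each point of $\Z^2$ with its coordinates in the basis $e_t,f_t$. This preserves determinants and turns $\delta$ into $\delta_{P_t,Q_t}$. The change of coordinates from stage $t-1$ to stage $t$ is the map $u\mapsto\bar u$.

We claim that every partial walk from $\alpha_0$ or $\beta_0$ satisfies
\begin{equation}\label{invariant}
\gamma_t\in R_{P_t,Q_t}\qquad\text{and}\qquad|\delta(\gamma_t)|<\max(P_t,Q_t).
\end{equation}
This holds for $t=0$, since the choice of $r'$ and $s'$ gives $\alpha_0,\beta_0\in R_{p,p'}$ and
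\begin{equation}\label{initial}
|\delta(\alpha_0)|<p,\qquad|\delta(\beta_0)|<p'.
\end{equation}
Suppose that it holds for $t-1$. By Lemma \ref{euclid}, the point $\gamma_{t-1}$ lies in $R_{P_t,Q_t}$ at stage $t$. Also
\begin{equation*}
|\delta(\gamma_{t-1})|<\max(P_{t-1},Q_{t-1})=P_t+Q_t.
\end{equation*}
If $|\delta(\gamma_{t-1})|<\max(P_t,Q_t)$, then $\gamma_t=\gamma_{t-1}$ and we are done. Otherwise $\gamma_t$ is $\gamma_{t-1}'$ or $\gamma_{t-1}''$. These points lie in $R_{P_t,Q_t}$, and the move lowers $|\delta|$ by $Q_t$ or $P_t$, respectively. This proves \eqref{invariant}.

Step $1$ has type I, so $M_t$ is finite for all $t\geq1$. If $L_t=\infty$, then steps $1,\dots,t$ all have type I. In that case $Q_1=\cdots=Q_t=p'$, and \eqref{initial} shows that $\beta$ does not move during these steps.

Now fix partial walks $\alpha$ and $\beta$ up to step $t-1$. By \eqref{invariant} we may apply Lemma \ref{euclid}. We then apply \eqref{moveu} if \eqref{walk} requires $\alpha$ to move at step $t$, and after that \eqref{movev} if it requires $\beta$ to move. The finiteness conditions of Lemma \ref{move} hold by the previous paragraph. The moves decrease the two bounds by $\lambda_t$ and $\mu_t$, so the new bounds are the $L_t$ and $M_t$ of \eqref{LMT}. If $x_t(\alpha)=1$, then the factor $q^M$ in \eqref{moveu} is $q^{M_t+y_t(\beta)/2}$. If $y_t(\beta)=1$, then the factor $q^L$ in \eqref{movev} is $q^{L_t}$. Together these contribute $q^{\ell_t}$, and so
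\begin{align*}
&X_{P_{t-1},Q_{t-1}}(\alpha_{t-1},\beta_{t-1};L_{t-1},M_{t-1})\\
&\qquad=\sum_{n_t\in\frac12\Z}\ \sum_{\alpha_t,\beta_t}
q^{n_t^2+\ell_t+\frac14\det(\beta_{t-1},\beta_t)-\frac14\det(\alpha_{t-1},\alpha_t)}\,T_t\,
X_{P_t,Q_t}(\alpha_t,\beta_t;L_t,M_t),
\end{align*}
where $\alpha_t$ and $\beta_t$ run over the continuations allowed by \eqref{walk}.

We substitute this into \eqref{start} for $t=1,\dots,N$ in turn. At stage $N$, \eqref{invariant} says that each of $\alpha_N$ and $\beta_N$ has coordinates $(0,0)$ or $(1,1)$, that is, equals $0$ or $\bp$. By Lemma \ref{seed}, only the terms with $\alpha_N=\beta_N=\bp$ survive, and in these the last factor is $q^{k^2}B(L_N,M_N;k,k)$. This is \eqref{polyeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $L_0=M_0=\infty$ in Theorem \ref{main2}. Since $B(\infty,\infty;a,b)=1/(q)_\infty^2$, the left side is $\chi^{(k)}_{r,s}(q)/(q)_\infty$. On the right side $T_1=1/(q)_\infty$. This gives \eqref{maineq}, and the last assertion follows from \eqref{decomp}.
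\end{proof}

\section{Proofs of Corollaries \ref{cor1}--\ref{cor3}}

\begin{proof}[Proof of Corollary \ref{cor1}]
The admissible choices of $r'$ and $s'$ are exactly those satisfying \eqref{initial}. We have $\delta(\bp)=0$, $\delta(e_t)=-Q_t$ and $\delta(f_t)=P_t$, so any vector of $\mathcal{E}$ with first coordinate $r$ may serve as $\alpha_0$. If $p'=1$, we take $\beta_0=\bp$. Otherwise let $h=\lfloor p/p'\rfloor$. For $t\leq h$ we have $e_t=(1,0)$ and $f_t=(t,1)$, with $P_h<p'$. For $t>h$ we have $P_t,Q_t<p'$. Hence we may also choose $\beta_0\in\mathcal{E}$, taking $\beta_0=f_h$ if $s=1$.

The only walk from $\bp$ is constant. A walk from $f_i$ does not move before step $i$, because $P_i<\max(P_t,Q_t)$ for $t<i$. Suppose that $\gamma_{t-1}=f_t$. If $P_t<Q_t$, then $\gamma_t=f_t=f_{t+1}$. If $P_t\geq Q_t$, then $\gamma_t$ is $e_t+f_t$ or $0$. The second option is excluded, since a walk cannot leave $0$. Thus $\gamma_t=e_t+f_t$, which is $f_{t+1}$ if $t<N$ and $\bp$ if $t=N$. The argument for $e_i$ is the same, and we conclude the following.
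\begin{itemize}
\item[(i)] There is one walk from $f_i$. It moves by $e_t$ at each step $t\geq i$ with $P_t\geq Q_t$, and each move contributes $-1$ to $A$.
\item[(ii)] There is one walk from $e_i$. It moves by $f_t$ at each step $t\geq i$ with $P_t\leq Q_t$, and each move contributes $1$ to $A$.
\end{itemize}

For $r=s=1$, take $\alpha_0=e_1=(1,0)$ and $\beta_0$ as above. Then $\ell_t=0$ for all $t$, and $\lambda_t$ and $\mu_t$ are as stated. If $p'>1$, then exactly one of the two walks moves at each step $h\leq t<N$, and both move at step $N$. Hence $4c=-(N-h+2)+2-h=-N$. If $p'=1$, the only move is that of $\alpha$ at step $N=p-1$, and $4c=-1+2-p=-N$. This gives \eqref{vacuum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $N=p-1$ and $(P_t,Q_t)=(1,p-t)$ for $t\geq1$, so all steps after the first have type II. In \eqref{vacuum} we have $\mu_t=\frac12$ for all $t$, $\lambda_N=\frac12$, and $\lambda_t=0$ for $t<N$. We change variables to $m_t=2M_t$ and $m_\pm=M_N\pm k$. Then
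\begin{equation*}
n_1=\frac{m_1+1}{2},\qquad n_t=\frac{m_{t-1}-m_t-1}{2}\quad(2\leq t\leq N),\qquad L_N+M_N=\frac{m_{N-1}}{2}-1.
\end{equation*}
It follows that $T_2=1/(q)_{m_1}$, that
\begin{equation*}
T_{t+1}=\ga{m_t}{n_t-n_{t+1}}=\qbin{\frac{m_{t-1}+m_{t+1}}{2}}{m_t}\qquad(2\leq t\leq N-1),
\end{equation*}
and that $B(L_N,M_N;k,k)=\qbin{L_N+M_N}{m_+}\qbin{L_N+M_N}{m_-}$. Finally, the exponent of $q$ is
\begin{equation*}
\frac14\Bigl(m_1^2+\sum_{t=2}^N(m_{t-1}-m_t)^2+(m_+-m_-)^2\Bigr)+\frac{m_N}{2},
\end{equation*}
which is the stated exponent because $m_N=m_++m_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
We have $B(L,n-L;k,k)=\qbin{n}{L+k}\qbin{n}{L-k}$, which vanishes unless $n\in\Z_{\geq0}$. For such $n$, summing over $L+k$ and $L-k$ by the $q$-binomial theorem gives
\begin{equation}\label{fork}
\sum_{k,L\in\frac12\Z}z^{2k}q^{L^2+iL+k^2}B(L,n-L;k,k)=
\begin{cases}
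U_n, &\text{if $i=1$},\\
V_n, &\text{if $i=0$}.
\end{cases}
\end{equation}

Let $(p,p')=(2h+1,2)$. Then $N=h+1$, and only the last step has type II. We have $f_t=(t,1)$ for $t\leq h$ and $e_N=(h+1,1)$. Take $\alpha_0=(r,1)$ and $\beta_0=f_h$, so that the walks are given by (i) and (ii). Then $M_t=n_t$ for $t\leq h$, $L_N+M_N=n_h-1$, and
\begin{equation*}
T_2\cdots T_N=\frac{1}{(q)_{n_1-n_2}\cdots(q)_{n_{h-1}-n_h}(q)_{2n_h}}.
\end{equation*}
If $r\leq h$, then $c=0$, $(\lambda_N,\mu_N)=(1,0)$ and $\ell_1+\cdots+\ell_h=n_r+\cdots+n_{h-1}$, while
\begin{equation*}
n_N^2+\ell_N=(L_N+1)^2+M_N=L_N^2+L_N+n_h.
\end{equation*}
If $r=h+1$, then $c=-\frac14$, $(\lambda_N,\mu_N)=(\frac12,\frac12)$, every $\ell_t$ is $0$, and $c+n_N^2=L_N^2+L_N$. In both cases \eqref{AG} follows from \eqref{maineq} and \eqref{fork}.

For $(p,p')=(3,2)$, take $\alpha_0=(1,0)$, $(2,1)$, $(3,2)$ for $r=1,2,3$, and $\beta_0=(1,1)$, $(3,2)$ for $s=1,2$. By (i) and (ii), we have $\ell_1=\ell_2=0$ and
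\begin{equation*}
2\mu_1=\one(r=1),\qquad2\mu_2=\one(r\leq2),\qquad2\lambda_2=\one(s=1).
\end{equation*}
For $r=1,2,3$, the values of $4c$ are $-2,-1,-2$ if $s=1$, and $-4,-1,0$ if $s=2$. With $n=L_2+M_2$ we have $M_1=n+\lambda_2+\mu_2$, $n_1=M_1+\mu_1$, $n_2=L_2+\lambda_2$ and $T_2=1/(q)_{2M_1}$. Inserting these in \eqref{maineq} and applying \eqref{fork} with $i=2\lambda_2$ gives the six identities.
\end{proof}

\end{document}
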